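\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{times}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vD}{\vec{D}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}

\title{Bisection suffices: a short proof of the FPTAS\\
for stochastic dynamic programs\\
with multidimensional actions and scalar states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
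Halman and Nannicini proved that finite-horizon stochastic dynamic programs with a scalar state, polyhedral actions of any dimension, convex costs and linear transitions have a Fully Polynomial-Time Approximation Scheme (FPTAS). We give a short, self-contained proof of their theorem that treats explicit costs and oracle costs together.

The proof rests on one routine: bisect an interval until a convex function has nearly the same value at the midpoint as at the higher endpoint. The resulting step function can be integrated exactly against any distribution function, and its convex envelope is a compact approximation with short coordinates. No distribution is ever approximated. Consequently the random variables need only be independent and bounded, and the original assumptions on endpoint atoms and on the regularity of the distributions can be dropped.
\end{abstract}

\section{Introduction}
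\label{s:intro}

In a stochastic dynamic program (DP), a decision maker steers a system through $T$ periods. In period $t$ she sees the state $I_t\in\cS_t$ and picks an action $\vx_t\in\cA_t(I_t)$. A vector $\vD_t$ of random variables (r.v.s) is then drawn, independently of the past. She pays $g_t(I_t,\vx_t,\vD_t)$, and the system moves to $I_{t+1}=f_t(I_t,\vx_t,\vD_t)$. A terminal cost $g_{T+1}(I_{T+1})$ is due at the end. By Bellman's principle \cite{Bellman}, the least expected total cost from the state $I_1$ is $z_1(I_1)$, where $z_{T+1}=g_{T+1}$ and
\begin{equation}
\label{eq:bellman}
z_t(I)=\min_{\vx\in\cA_t(I)}\E\left[g_t(I,\vx,\vD_t)+z_{t+1}(f_t(I,\vx,\vD_t))\right],
\qquad t=1,\dots,T.
\end{equation}

We consider DPs in which the state is a real number, the actions form a polyhedron, the transitions are affine and the costs are convex. The r.v.s are known only through oracles for their cumulative distribution functions (CDFs). The main theorem of Halman and Nannicini \cite[Thms.~6.2 and~6.7]{HN19} gives an FPTAS for this class.\footnote{Statement and section numbers of \cite{HN19} refer to the arXiv version.} That is, a deterministic algorithm finds a function $\hat z_1$ with $z_1\le\hat z_1\le(1+\eps)z_1$, in time polynomial in the binary input size and $1/\eps$. Our purpose is to prove this theorem with much less machinery.

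\paragraph{Organization of the paper.}
Sect.~\ref{s:preliminaries} fixes the notation and the model. Sect.~\ref{s:bisect} analyzes the bisection routine, and Sect.~\ref{s:exp} uses it to compute expectations. Sect.~\ref{s:scheme} states and proves the theorem, and Sect.~\ref{s:conclusions} has some final remarks. We first discuss earlier work, what the new proof saves, and how it proceeds.

\subsection{Relevance to existing literature}
\label{s:literature}

Halman et al.\ \cite{HKMOS09,HKLOS14} developed the method of $K$-approximation sets and functions, in which the recursion \eqref{eq:bellman} is run on succinct approximations of the value functions. Distributions given by CDF oracles are treated in \cite{HOS12,H20}, and continuous states with scalar actions in \cite{HN22}. Alon and Halman \cite{AH21} simplify the framework for monotone DPs with scalar actions. For the model considered here we know of no proof other than that of \cite{HN19}. We keep its outer structure: a backward recursion on piecewise linear convex functions, with a linear program (LP) for the minimization over actions.

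The ingredients of our routine also have precedents. Interval bisection is one of the rules of the sandwich algorithm for convex functions \cite{Rote92}. Three nearly equal noisy values serve as a certificate that a convex function is flat in the ``center-point device'' of Agarwal et al.\ \cite{AFHKR13}. Batu, Kumar and Rubinfeld \cite{BKR04} bisect a domain recursively into nearly flat pieces to test monotone and unimodal distributions. Halman \cite{H15} studies succinct approximation of convex functions from oracles with relative error, so we claim no novelty for the existence of such a routine. Summing a step function against a CDF is the idea behind the treatment of oracle distributions in \cite{HOS12,H20}. Independent summands are processed one at a time in \cite{LS14} and in \cite{HN19}, in both cases to approximate the CDF of the sum. Finally, Prop.~\ref{prop:lp} uses a one-parameter case of Hoffman's error bound \cite{Hoffman52}. We prove everything that we need from this list.

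\subsection{Our contribution}

We prove the theorem of \cite{HN19} in full, for both of its cost models, with a different algorithm. Three parts of the original proof become unnecessary.
\begin{enumerate}
\item \emph{Approximation of distributions.} In \cite[Sect.~5 and App.~B]{HN19}, the CDF of a weighted sum of r.v.s is approximated first. The integrand is then split into monotone parts and hinge functions, and the error is bounded by stochastic-order comparisons with two auxiliary r.v.s. We approximate only the integrand. A pointwise bound on it is also a bound on its expectation.
\item \emph{Scaling to an integer grid.} To keep numbers short, \cite[Sect.~4]{HN19} finds an exact minimizer, rescales each monotone branch using its Lipschitz constant, and searches for integer points at prescribed levels. Bisection produces short coordinates by itself, and it needs neither a minimizer nor a Lipschitz constant.
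\item \emph{A second scheme for oracle costs.} In \cite[Sect.~6.2 and App.~C]{HN19}, oracle costs require a second algorithm and the theory of mixed additive and relative errors from \cite{HN22}. We move a constant from the terminal cost to the stage costs. This leaves $z_1$ unchanged and makes relative error sufficient.
\end{enumerate}
The only outside results we use are textbook facts on linear programming, stated in Sect.~\ref{s:definitions}.

The shorter proof also gives a more general statement. In \cite{HN19} each r.v.\ must have an atom at both ends of its support, and must either be discrete or have a Lipschitz CDF between those atoms. The running time depends on the masses of these atoms. We allow arbitrary bounded distributions, and the masses do not enter our bounds.

\subsection{Techniques used}

One stage of \eqref{eq:bellman} is a composition of two kinds of operations: averaging a univariate function over a single r.v., and minimizing over the actions. Both preserve convexity and relative error. After each operation we bisect the result into a step function and store its convex envelope. Bisection needs only approximate function values. For a minimum these come from an LP, and for an average they come from the same routine, applied to the integrand.

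Storing the convex envelope is what keeps the errors small. It ensures that the next function to be bisected is again exactly convex, however far it has drifted from the true value function. Each operation therefore costs the same small factor.

\section{Preliminaries}
\label{s:preliminaries}

\subsection{Definitions}
\label{s:definitions}

The length of an interval $J$ is $|J|$, and $\log$ is the binary logarithm. Lipschitz constants of multivariate functions refer to the norm $\|\cdot\|_\infty$.

\begin{definition}[\cite{HKMOS09}]
For $K\ge1$ and a nonnegative function $\vp$, a \emph{$K$-approximation} of $\vp$ is any function $\tilde\vp$ on the same domain with $\vp\le\tilde\vp\le K\vp$.
\end{definition}

These inequalities are preserved by sums, expectations and minima. A $K_1$-approximation of a $K_2$-approximation is a $K_1K_2$-approximation.

\begin{definition}
Let $U\ge2$ and $L\ge1$. A \emph{$(U,L)$-function} is a convex $L$-Lipschitz function from a compact interval to $[1,U]$. A function is \emph{admissible} if it is a $(U,L)$-function for some $U$ and $L$.
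\end{definition}

We use the following facts \cite[Chaps.~8, 10 and~13]{Schrijver}. A nonempty rational polyhedron that contains no line is the sum of its recession cone and the convex hull of its vertices. Its vertices have encoding length polynomial in that of the defining inequalities. A rational LP can be solved exactly in polynomial time.

\subsection{Assumptions}
\label{s:assumptions}

All explicit data, including endpoints of intervals, are rational. We take $T,\ell\ge1$, and require the following for $t=1,\dots,T$.

\begin{condition}[Domains]
\label{con:sets}
The sets $\cS_1,\dots,\cS_{T+1}$ are given compact intervals. For each $I\in\cS_t$, the action space
$\cA_t(I)=\{\vx\in\R^p : A_t\vx\ge\vec b_t+I\vec b'_t,\ \vx\ge0\}$
is nonempty. We write $P_t:=\{(I,\vx): I\in\cS_t,\ \vx\in\cA_t(I)\}$.
\end{condition}

\begin{condition}[Random events]
\label{con:random}
The components $D_{t,1},\dots,D_{t,\ell}$ of the vectors $\vD_t$ are independent, within and across stages. Each takes values in a given compact interval, and its CDF is given by a value oracle. We write $\cD_t$ for the product of the $\ell$ intervals of stage $t$.
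\end{condition}

\begin{condition}[Transitions and costs]
\label{con:functions}
There are given affine functions $u_t,w_t$, vectors $\vec\theta_t,\vec\sigma_t$ and a compact interval $\cG_t$ such that, for all $(I,\vx)\in P_t$ and $\vec d\in\cD_t$,
\begin{gather*}
f_t(I,\vx,\vec d)=u_t(I,\vx)+\vec\theta_t\cdot\vec d\in\cS_{t+1},\qquad
w_t(I,\vx)+\vec\sigma_t\cdot\vec d\in\cG_t,\\
g_t(I,\vx,\vec d)=g_t^I(I,\vx)+g_t^D\big(w_t(I,\vx)+\vec\sigma_t\cdot\vec d\big).
\end{gather*}
The function $g_t^I$ is the maximum of a given list of affine functions and is nonnegative on $P_t$. The functions $g_t^D:\cG_t\to[0,\infty)$ and $g_{T+1}:\cS_{T+1}\to[\mu,\infty)$ are convex and Lipschitz, where $\mu>0$ is given. They are described either (i) by breakpoints and slopes, or (ii) by value oracles.
\end{condition}

Every instance of \cite[Conditions~1--3]{HN19} satisfies these conditions. In particular, the vertices of $\cD_t$ have positive probability there, so the two inclusions hold at these vertices and hence, by convexity, on all of $\cD_t$. Description (i) supplies a value oracle, so we need not distinguish the two cases again.

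Let $U_g\ge2$ bound the cost incurred in any one period, the terminal one included. Let $\kappa\ge2$ be a common Lipschitz constant of $g_{T+1}$ and the $g_t^D$. As in \cite{HN19}, the \emph{input size} includes $\log U_g$ and $\log\kappa$ in addition to the encoding length of the explicit data. The algorithm does not need to know $U_g$ or $\kappa$. We count arithmetic operations and oracle calls. All query points, stored functions and LPs will be rational with polynomial encoding length. Thus the number of bit operations is polynomial as well whenever the oracles return rationals in polynomial time.

\section{Constructing approximations by bisection}
\label{s:bisect}

From now on $1/\delta$ is an integer that is at least $42$, and
\[
K:=1+8\delta .
\]
A \emph{step} is a pair $([a,b],v)$, which we identify with the horizontal segment $[a,b]\times\{v\}$. Alg.~\ref{alg:bisect} returns a list of steps whose intervals subdivide its input interval from left to right.

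\begin{algorithm}[ht]
\caption{Function \textsc{Bisect}$(\tilde\vp,[a,b],\delta)$.}
\label{alg:bisect}
\begin{algorithmic}[1]
\STATE $V\leftarrow\max\{\tilde\vp(a),\tilde\vp(b)\}$, \ $m\leftarrow(a+b)/2$
\STATE \textbf{if} $\tilde\vp(m)\ge(1-2\delta)V$ \textbf{then return} the single step $([a,b],\,\delta\lceil V/\delta\rceil)$
\STATE \textbf{else return} \textsc{Bisect}$(\tilde\vp,[a,m],\delta)$ followed by \textsc{Bisect}$(\tilde\vp,[m,b],\delta)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prop:bisect}
Let $\vp$ be a $(U,L)$-function on $J$, and let $\tilde\vp$ be a $(1+\delta)$-approximation of $\vp$, not necessarily convex. Then \textup{\textsc{Bisect}}$(\tilde\vp,J,\delta)$ has the following properties.
\begin{enumerate}
\item[(a)] Every returned step $([a,b],v)$ satisfies $\vp\le v\le K\vp$ on $[a,b]$.
\item[(b)] If $J$ is split, then every returned step is longer than $\delta/L$.
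\item[(c)] The recursion has depth at most $h:=\log(2+L|J|/\delta)$. The number of steps and the number of evaluations of $\tilde\vp$ are $O(h\delta^{-1}\log U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $(1-\delta)\tilde\vp\le\vp\le\tilde\vp$. Suppose first that $[a,b]$ is not split. By convexity, $\vp\le V$ on $[a,b]$. For $x\in[a,b]$, the point $m$ is the midpoint of $x$ and $a+b-x$, so
\[
\vp(x)\ \ge\ 2\vp(m)-\vp(a+b-x)\ \ge\ 2(1-\delta)(1-2\delta)V-V\ \ge\ (1-6\delta)V .
\]
Since $\delta\le1/42$, this gives $V\le(1+7\delta)\vp(x)$. Rounding $V$ up adds at most $\delta\le\delta\vp(x)$, which proves (a).

Now suppose that $[a,b]$ is split, and let $e\in\{a,b\}$ satisfy $\tilde\vp(e)=V$. Then
\begin{equation}
\label{eq:drop}
\vp(e)-\vp(m)\ >\ (1-\delta)V-(1-2\delta)V\ =\ \delta V\ \ge\ \delta\vp(e).
\end{equation}
As $\vp(e)\ge1$, we get $L|e-m|>\delta$. So both halves of $[a,b]$ are longer than $\delta/L$, which proves (b) and the bound on the depth.

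Inequality \eqref{eq:drop} also gives $\ln\vp(e)-\ln\vp(m)>-\ln(1-\delta)>\delta$. A convex function is first nonincreasing and then nondecreasing, so the total variation of $\ln\vp$ on $J$ is at most $2\ln U$. Intervals at the same depth have disjoint interiors. Hence at most $2\delta^{-1}\ln U$ of them are split, and (c) follows.
\end{proof}

Define \textsc{Compress}$(\tilde\vp,J)$ to be the piecewise linear function whose graph is the lower boundary of the convex hull of the steps returned by \textsc{Bisect}$(\tilde\vp,J,\delta)$. It is found by a planar convex hull computation and stored as its list of vertices.

\begin{corollary}
\label{cor:compress}
In the setting of Prop.~\ref{prop:bisect}, the function $\hat\vp:=\textup{\textsc{Compress}}(\tilde\vp,J)$ is an admissible $K$-approximation of $\vp$, and it is $(2UL/\delta)$-Lipschitz. Its vertices have the form
\begin{equation}
\label{eq:grid}
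\big(\min J+i2^{-k}|J|,\ j\delta\big)
\end{equation}
with nonnegative integers $k\le h$, $i\le2^k$ and $j\le2U/\delta$.
\end{corollary}

\begin{proof}
By (a), the steps lie in the epigraph of $\vp$. This set is convex, so $\hat\vp\ge\vp$. On the interval of a step of height $v$ we have $\hat\vp\le v\le K\vp$. Each vertex is an endpoint of a step, and the heights lie in $[1,2U]$, so (c) gives \eqref{eq:grid}. If there is only one step, $\hat\vp$ is constant. Otherwise, by (b), the abscissae of consecutive vertices differ by more than $\delta/L$, so all slopes are at most $2UL/\delta$ in absolute value.
\end{proof}

\section{Approximating expectations one variable at a time}
\label{s:exp}

Let $X$ be an r.v.\ with CDF $F$ and values in a given compact interval $R$. Let $\xi$ be an admissible function on $R$ that we can evaluate exactly. Run \textsc{Bisect}$(\xi,R,\delta/8)$, call the resulting steps $([d_{j-1},d_j],v_j)$ for $j=1,\dots,n$, and define
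\[
\textsc{ExpVal}(\xi,X):=v_1F(d_1)+\sum_{j=2}^n v_j\big(F(d_j)-F(d_{j-1})\big).
\]
This sum equals $\E\,s(X)$, where $s=v_1$ on $[d_0,d_1]$ and $s=v_j$ on $(d_{j-1},d_j]$ for $j\ge2$. Prop.~\ref{prop:bisect}(a), with $\delta/8$ in place of $\delta$, says that $\xi\le s\le(1+\delta)\xi$. So, whatever the distribution of $X$,
\begin{equation}
\label{eq:expval}
\E\,\xi(X)\ \le\ \textsc{ExpVal}(\xi,X)\ \le\ (1+\delta)\,\E\,\xi(X).
\end{equation}

Now let $X_1,\dots,X_\ell$ be independent r.v.s with values in compact intervals $R_1,\dots,R_\ell$. Let $\vec c$ be a rational vector, and let $\psi_0$ be an admissible function on an interval $J_0$ that we can evaluate exactly. Put
\[
J_i:=\{y : y+c_iR_i\subseteq J_{i-1}\}=\{y: y+c_1R_1+\dots+c_iR_i\subseteq J_0\},\qquad i=1,\dots,\ell .
\]
We assume that $J_\ell$ is nonempty. Then each $J_i$ is a nonempty interval, with endpoints $\min J_0-\sum_{j\le i}\min(c_jR_j)$ and $\max J_0-\sum_{j\le i}\max(c_jR_j)$. Alg.~\ref{alg:average} integrates out the r.v.s in turn.

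\begin{algorithm}[ht]
\caption{Function \textsc{Average}$(\psi_0,\vec c,\vec X)$.}
\label{alg:average}
\begin{algorithmic}[1]
\FOR{$i=1,\dots,\ell$}
\STATE $\psi_i\leftarrow\textsc{Compress}(\tilde\vp_i,J_i)$, where $\tilde\vp_i(y):=\textsc{ExpVal}\big(d\mapsto\psi_{i-1}(y+c_id),\,X_i\big)$
\ENDFOR
\RETURN $\psi_\ell$
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prop:average}
For $i=0,\dots,\ell$, the function $\psi_i$ is an admissible $K^i$-approximation of
\[
\Psi_i(y):=\E\,\psi_0(y+c_1X_1+\dots+c_iX_i),\qquad y\in J_i .
\]
If $\psi_{i-1}$ is a $(U,L)$-function, then $\psi_i$ is $(2UL/\delta)$-Lipschitz.
\end{proposition}

\begin{proof}
The case $i=0$ is trivial. Suppose that $\psi_{i-1}$ is a $(U,L)$-function and a $K^{i-1}$-approximation of $\Psi_{i-1}$. Put
\[
\vp_i(y):=\E\,\psi_{i-1}(y+c_iX_i),\qquad y\in J_i .
\]
This is an average of translates of $\psi_{i-1}$, so it is a $(U,L)$-function too. By independence, $\Psi_i(y)=\E\,\Psi_{i-1}(y+c_iX_i)$, so $\vp_i$ is a $K^{i-1}$-approximation of $\Psi_i$. For each $y\in J_i$ the integrand $d\mapsto\psi_{i-1}(y+c_id)$ is admissible on $R_i$. Hence, by \eqref{eq:expval}, $\tilde\vp_i$ is a $(1+\delta)$-approximation of $\vp_i$. Both claims now follow from Cor.~\ref{cor:compress} applied to $\vp_i$.
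\end{proof}

\section{The approximation scheme}
\label{s:scheme}

We first \emph{normalize} the costs. Multiply all of them by $(T+1)/\mu$, then subtract $T$ from $g_{T+1}$ and add $1$ to each of $g_1^D,\dots,g_T^D$. The additive changes cancel in the total cost, so $z_1$ is only multiplied by $(T+1)/\mu$, which we undo at the end. The input size grows at most polynomially. We may therefore assume that
\[
g_{T+1}\ge1\qquad\text{and}\qquad g_t^D\ge1\quad(t=1,\dots,T),
\]
so that these functions are admissible. From now on $U_g$ and $\kappa$ refer to the normalized costs.

It remains to handle the minimization over actions.

\begin{proposition}
\label{prop:lp}
There is a number $H\ge1$, depending only on the instance and with $\log H$ polynomial in the input size, for which the following holds for every $t$. Let $G$ and $Z$ be piecewise linear $(U,L)$-functions whose domains contain $w_t(P_t)$ and $u_t(P_t)$, respectively. Then
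\begin{equation}
\label{eq:lp}
\bar z_t(I):=\min_{\vx\in\cA_t(I)}\big\{g_t^I(I,\vx)+G(w_t(I,\vx))+Z(u_t(I,\vx))\big\},\qquad I\in\cS_t,
\end{equation}
is admissible and $HL$-Lipschitz. Its value at $I$ is the optimum of an LP in $p+3$ variables, with the constraints of $\cA_t(I)$ and one more constraint for each piece of $g_t^I$, $G$ and $Z$.
\end{proposition}

\begin{proof}
Each of the three terms in \eqref{eq:lp} is a maximum of affine functions. Replacing each by a variable that bounds its pieces from above gives the LP. It is feasible and its objective is at least $1$, so the minimum is attained and $\bar z_t\ge1$. The objective in \eqref{eq:lp} is jointly convex on the convex set $P_t$, so $\bar z_t$ is convex. This objective is $CL$-Lipschitz, where $C$ is the sum of the Lipschitz constants of $g_t^I$, $w_t$ and $u_t$.

The polyhedron $P_t$ contains no line, and its recession directions have state coordinate $0$. Write $v_0$ for the state coordinate of a vector $\vec v$. Let $\rho$ be the largest ratio $\|\vec v-\vec v\,'\|_\infty/|v_0-v'_0|$ over vertices $\vec v,\vec v\,'$ of $P_t$ with $v_0\ne v'_0$, and let $\rho=1$ if there is no such pair. Take $H$ to be the maximum of $1$ and the products $C\rho$ over all stages. Vertices have polynomial encoding length, so $\log H$ is polynomially bounded.

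We claim that for $(I,\vx)\in P_t$ and $I'\in\cS_t$, some point $(I',\vx\,')\in P_t$ is within distance $\rho|I'-I|$ of $(I,\vx)$. By symmetry, assume $I'>I$. Let $\vec v\,^*$ be a vertex with $v^*_0=\max\cS_t$. Write $(I,\vx)$ as a convex combination $\sum_{\vec v}\lambda_{\vec v}\,\vec v$ of vertices plus a recession direction. Replace every vertex with $v_0<v_0^*$ by $\vec v\,^*$. The point stays in $P_t$ and moves by
\[
\vec\Delta=\sum_{\vec v:\ v_0<v_0^*}\lambda_{\vec v}\,(\vec v\,^*-\vec v),
\qquad\text{where}\quad \Delta_0=v_0^*-I\ge I'-I\quad\text{and}\quad\|\vec\Delta\|_\infty\le\rho\Delta_0 .
\]
The point $(I,\vx)+\frac{I'-I}{\Delta_0}\vec\Delta$ proves the claim.

Applying the claim to an optimal $\vx$ gives $\bar z_t(I')\le\bar z_t(I)+CL\rho|I'-I|$ for all $I,I'\in\cS_t$. So $\bar z_t$ is $HL$-Lipschitz, and in particular bounded.
\end{proof}

\begin{algorithm}[ht]
\caption{Procedure \textsc{Scheme}$(\eps)$ for normalized costs.}
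\label{alg:scheme}
\begin{algorithmic}[1]
\STATE $N\leftarrow(\ell+1)T$, \ $\delta\leftarrow1/\lceil42N/\eps\rceil$, \ $\hat z_{T+1}\leftarrow g_{T+1}$
\FOR{$t=T$ \textbf{downto} $1$}
\STATE $G\leftarrow\textsc{Average}(g_t^D,\vec\sigma_t,\vD_t)$, \ $Z\leftarrow\textsc{Average}(\hat z_{t+1},\vec\theta_t,\vD_t)$
\STATE $\hat z_t\leftarrow\textsc{Compress}(\bar z_t,\cS_t)$, evaluating $\bar z_t$ exactly by the LP for \eqref{eq:lp}
\ENDFOR
\RETURN $\hat z_1$
\end{algorithmic}
\end{algorithm}

The complete scheme is Alg.~\ref{alg:scheme}. Its guarantee contains those of \cite[Thms.~6.2 and~6.7]{HN19}.

\begin{theorem}
\label{thm:main}
Let a DP satisfy Conditions~\ref{con:sets}--\ref{con:functions}, with either description of the costs, and let $0<\eps\le1$. After normalization, \textup{\textsc{Scheme}}$(\eps)$ returns a piecewise linear convex function $\hat z_1$ with
\[
z_1(I)\le\hat z_1(I)\le(1+\eps)z_1(I)\qquad\text{for all } I\in\cS_1 .
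\]
The algorithm is deterministic, and its running time is polynomial in the input size and $1/\eps$.
\end{theorem}

\begin{proof}
\emph{Approximation ratio.} Put $r_t:=(\ell+1)(T+1-t)$. We show by backward induction that $\hat z_t$ is an admissible $K^{r_t}$-approximation of $z_t$. This is clear for $t=T+1$.

At stage $t$, the inclusions in Condition~\ref{con:functions} say that the intervals $J_\ell$ of the two calls to \textsc{Average} contain $w_t(P_t)$ and $u_t(P_t)$, respectively. In particular they are nonempty. By Prop.~\ref{prop:average} and the induction hypothesis, $G$ and $Z$ are admissible $K^{r_{t+1}+\ell}$-approximations of
\[
y\mapsto\E\,g_t^D(y+\vec\sigma_t\cdot\vD_t)\qquad\text{and}\qquad y\mapsto\E\,z_{t+1}(y+\vec\theta_t\cdot\vD_t).
\]
Comparing \eqref{eq:lp} with \eqref{eq:bellman} term by term shows that $\bar z_t$ is a $K^{r_{t+1}+\ell}$-approximation of $z_t$. It is admissible by Prop.~\ref{prop:lp}. Cor.~\ref{cor:compress} contributes one more factor $K$ and completes the induction. Finally, $r_1=N$ and
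\[
K^N\le\exp(8\delta N)\le\exp(\eps/5)\le1+\eps .
\]

\emph{Size of the numbers.} Before normalization, each $z_t$ is at most $T+1$ times the largest cost of a period, and the same holds afterwards: $z_t\le(T+1)U_g$. Also $g_t^D\le U_g$ at some point of $\cG_t$, so $g_t^D\le U_g+\kappa|\cG_t|$ everywhere. We have just seen that each function $\psi_i$, $\vp_i$, $\bar z_t$, $\hat z_t$ in the run is a $K^N$-approximation of some $z_s$ or $g_s^D$, or of an average of its translates. Since $K^N\le2$, all of them are bounded by
\[
U:=2\big((T+1)U_g+\kappa\max_t|\cG_t|\big).
\]
By Props.~\ref{prop:average} and~\ref{prop:lp} and Cor.~\ref{cor:compress}, each stage multiplies a common Lipschitz bound for these functions by at most $H(2U/\delta)^{\ell+1}$. So all of them are $L$-Lipschitz, where
\[
L:=\kappa H^T(2U/\delta)^N .
\]
The integrands passed to \textsc{ExpVal} satisfy the same bounds, except that $L$ is multiplied by the absolute value of an entry of $\vec\theta_t$ or $\vec\sigma_t$.

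Both $\log U$ and $\log L$ are polynomially bounded. Every top-level call to \textsc{Bisect} is made on a state space, on an interval $J_i$, or on the range of an r.v. The endpoints of these intervals depend only on the input and have polynomial length. By Prop.~\ref{prop:bisect}(c), there is therefore a single polynomial $n$ in the input size and $1/\eps$ that bounds the depth, the number of steps and the number of evaluations in every such call. By the depth bound and \eqref{eq:grid}, all query points and all stored vertices have polynomial length.

\emph{Running time.} There are $(2\ell+1)T$ calls to \textsc{Compress}. Each makes at most $n$ evaluations and one convex hull computation. An evaluation either solves an LP of polynomial size or calls \textsc{ExpVal}. The latter queries a CDF at most $n$ times, and a cost oracle or a stored function at most $n$ times. The total time is polynomial.
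\end{proof}

\section{Concluding remarks}
\label{s:conclusions}

The FPTAS of Halman and Nannicini follows from one bisection argument, used both to store convex functions and to integrate them. Since every approximation is from above, the scheme also yields a policy: in state $I$ at stage $t$, play the lexicographically smallest minimizer in \eqref{eq:lp}. By backward induction, the expected cost-to-go of this policy is at most $\bar z_t\le\hat z_t$, so it is $(1+\eps)$-optimal.

We have not tried to optimize the polynomial. For a fixed instance and $\eps\to0$, our LPs have $O(\eps^{-1}\log\eps^{-1})$ constraints, against the bound $O(\eps^{-2})$ in \cite{HN19}, but we claim no improvement in the dependence on $T$ or $\ell$. The hardness results of \cite{HN19} and its FPTAS for the CDF of a sum are separate statements, which we neither use nor reprove.

\end{document}
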